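\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PP{{\mathbb P}}
\newcommand\cO{{\mathcal O}}
\newcommand\bT{\overline T}
\newcommand\dv{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremi}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{notation}{Notation}

\begin{document}
\title[End curves and splice type]{A short proof of the end curve theorem for integral homology sphere links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neumann and Wahl proved that a normal surface singularity with integral homology sphere link is a complete intersection of splice type as soon as its end knots are cut out by functions. We give a short, elementary proof. Its main step, an extremal argument on the resolution, shows that every function has the same leading exponent at a crossing point as a suitable Laurent monomial in the end curve functions. The semigroup condition, the generators of the maximal ideal and the splice equations are all obtained from this statement.
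\end{abstract}

\maketitle

Singularities of splice type were introduced by Neumann and Wahl as a generalization of Brieskorn complete intersections. Their equations are written down from a splice diagram, which must satisfy an arithmetic ``semigroup condition.'' When the link is an integral homology sphere, each leaf of the diagram determines a knot in it, and the coordinate functions cut out these knots \cite{NWa}. The central structure theorem of \cite{NW} (Theorems 1 and 4.1 there) is the converse.

\begin{theoremi}[Neumann--Wahl]\label{thi:main}
Suppose that the link of a normal surface singularity is an integral homology sphere, and that the knot at each leaf of its splice diagram is cut out by a function. Then the diagram satisfies the semigroup condition, and these functions embed the singularity as a complete intersection of splice type.
\end{theoremi}

Our purpose is to give a simpler proof of this result, in the full form stated below as Theorem \ref{th:main}. The results of \cite{NW} on the Casson invariant and the Milnor fiber are not considered here.

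The original proof bounds the number of gaps of a numerical semigroup attached to a rooted diagram, and determines when the bound is attained. It then forces equality, using the Eisenbud--Neumann formula for the Milnor number of a knot and the Buchweitz--Greuel formula $\mu=2\delta$, and concludes by degenerating a curve to its monomial curve. Neumann and Wahl later extended this method to rational homology spheres \cite{NWb}. That extension, which we do not treat, has two other proofs. Okuma's \cite{Ok} rests on the combinatorics of monomial cycles together with ring theory. Braun's \cite{Br} is the closest to ours. He restricts line bundles to the singularities obtained by contracting subtrees of the resolution graph, and proves in a joint induction that sections are generated by monomials and that enough sections extend. Subtrees of a unimodular graph need not be unimodular, so this induction passes through rational homology spheres even if one only wants Theorem \ref{thi:main}.

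We work instead with functions on one fixed surface, and allow them poles along the end curves. With poles allowed, monomials chosen independently on different branches of the graph can always be glued. It then takes only an extremal choice and the degree of a divisor on one curve to prove the key statement, Proposition \ref{prop:key}. No Milnor numbers, gap counts, deformations, cohomology or auxiliary singularities are needed.

To our knowledge the formulation and proof of Proposition \ref{prop:key} are new. Several of the surrounding ideas are not. Extending a divisor one vertex at a time (Lemma \ref{le:extend}) appears in \cite[Section 6]{Br}, and quotients of end curve functions are used on subtrees in \cite{Okpg}. Lemma \ref{le:weights}(2) is a version of \cite[Lemma 3.2]{NWa}; see also \cite[Section 5]{Br}. Using two branches at a node to find a monomial for a third is the idea of \cite[Proposition 8.3.1]{Br}, and Proposition \ref{prop:gen} is a case of Braun's main theorem. Cancelling leading terms by monomials is the subduction familiar from Khovanskii bases \cite{KM}. The linear relations at a node are found as in \cite{NW}, and Lemma \ref{le:glue} is the gluing argument for semigroups of \cite{De} and \cite[Lemma 3.3]{NW}. We prove all of these steps below.

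Section \ref{sec:sd} recalls the definitions and states the theorem precisely. Section \ref{sec:laurent} contains two lemmas of linear algebra, and Section \ref{sec:key} the key proposition. We deduce the semigroup condition and find the generators in Section \ref{sec:sg}, and obtain the equations in Section \ref{sec:eq}.

\section{Splice diagrams and equations of splice type}\label{sec:sd}

Let $(X,o)$ be a singular normal surface germ whose link is an integral homology sphere. Let $\cO$ be its analytic local ring and $Y\to X$ its minimal good resolution. The dual graph $T$ of the exceptional curves $E_v$ is a tree. Its vertices of valency $\delta_v\ge3$ are the \emph{nodes}, and its vertices of valency $1$ are the \emph{leaves} $w_1,\dots,w_t$. There is at least one node, and summing over the nodes gives $\sum(\delta_v-2)=t-2$. A \emph{branch} at a vertex $v$ of a tree is a connected component of the complement of $v$.

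Put $b_v=-E_v\cdot E_v$, and let $(\ell_{uv})$ be the inverse of the positive definite matrix $(-E_u\cdot E_v)$. We use the standard fact that such an inverse, formed for any connected set of exceptional curves, has all entries positive. For a node $v$ put $d_v=\ell_{vv}$.

The splice diagram $\Delta$ is $T$ with its vertices of valency $2$ suppressed, weighted at each node by the absolute values of the determinants of the branches. For a node $v$ and a leaf $w$, the number $\ell_{vw}$ is their linking number in $\Delta$, and $d_v$ is the product of the weights at $v$ (\cite{EN}, \cite[Theorem 12.2]{NWa}). The definitions of \cite{NWa,NW} therefore read as follows.

\begin{definition}
Attach a variable $Z_i$ to the leaf $w_i$, and for each node $v$ give it the \emph{$v$--weight} $\ell_{vw_i}$. An \emph{admissible monomial} $M_{vB}$ for a branch $B$ at $v$ is a monomial of $v$--weight $d_v$ in the variables of $B$. The \emph{semigroup condition} says that one exists for every branch at every node. A system \emph{of splice type} consists of convergent series
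\begin{equation}\label{eq:splice}
\sum_B a_{vjB}M_{vB}+H_{vj},\qquad v\text{ a node},\quad j=1,\dots,\delta_v-2,
\end{equation}
where for each $v$ all maximal minors of the matrix $(a_{vjB})_{j,B}$ are nonzero, and all monomials in $H_{vj}$ have $v$--weight greater than $d_v$.
\end{definition}

As in \cite[Section 4]{NW}, a function $z_i\in\cO$ \emph{cuts out the knot at $w_i$} if the non-exceptional part of its divisor on $Y$ is a single smooth curve $D_i$, transverse to $E_{w_i}$ at one point and disjoint from the other exceptional curves.

\begin{theorem}\label{th:main}
Suppose that $z_i\in\cO$ cuts out the knot at $w_i$, for $i=1,\dots,t$. Then:
\begin{enumerate}
\item the semigroup condition holds for $\Delta$;
\item the maximal ideal of $\cO$ is $(z_1,\dots,z_t)$;
\item for any choice of admissible monomials, the map $\C\{Z_1,\dots,Z_t\}\to\cO$, $Z_i\mapsto z_i$, is onto and its kernel is generated by a system of splice type.
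\end{enumerate}
In particular $X$ is a complete intersection, of embedding dimension at most $t$.
\end{theorem}

The functions $z_i$ are fixed from now on.

\section{Laurent monomials}\label{sec:laurent}

\begin{notation}
Enlarge $T$ to a tree $\bT$ by joining a new vertex $\bar w_i$, an \emph{arrowhead}, to each leaf $w_i$, and set $E_{\bar w_i}=D_i$. Every vertex of $T$ has at least two neighbors in $\bT$. Neighbors and branches will be taken in $\bT$, and $x\sim y$ means that $x$ and $y$ are neighbors. For $x\in\bT$ let $\nu_x$ denote order of vanishing along $E_x$.

A \emph{Laurent monomial} is a product $N=\prod z_i^{\alpha_i}$ with $\alpha_i\in\Z$. It is a \emph{monomial} if all $\alpha_i\ge0$, and we then use the same letter for $\prod Z_i^{\alpha_i}$. For a branch $B$ put $N_B=\prod_{\bar w_i\in B}z_i^{\alpha_i}$.
\end{notation}

The divisor of $N$ is $\sum_{x\in\bT}n_xE_x$, where $n_x=\nu_x(N)$ and $n_{\bar w_i}=\alpha_i$. It has intersection number zero with each exceptional curve, that is,
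\begin{equation}\label{eq:bal}
b_xn_x=\sum_{y\sim x}n_y\qquad(x\in T).
\end{equation}
Since the intersection matrix is invertible, a solution of \eqref{eq:bal} is determined by its values at the arrowheads. In particular $\nu_v(z_i)=\ell_{vw_i}$ for $v\in T$, so the $v$--weight of a monomial is its order along $E_v$.

\begin{lemma}\label{le:extend}
Let integers $n_x$ be given on a subtree $S$ of\/ $\bT$. Suppose that \eqref{eq:bal} holds at each $x\in S\cap T$ whose neighbors all lie in $S$. Then some Laurent monomial $N$ has $\nu_x(N)=n_x$ for all $x\in S$.
\end{lemma}

\begin{proof}
If $S\ne\bT$, add to $S$ a new vertex $y$ adjacent to some $x\in S$. If $x\in T$ and $y$ was its last missing neighbor, define $n_y$ by \eqref{eq:bal} at $x$. Otherwise put $n_y=0$. No condition arises at $y$, which is either an arrowhead or has a neighbor outside $S$. Continue until $S=\bT$, and take $N=\prod z_i^{n_{\bar w_i}}$.
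\end{proof}

\begin{lemma}\label{le:weights}
Let $B$ be a branch at a node $v$, and $u$ the neighbor of $v$ in $B$.
\begin{enumerate}
\item If $N$ is a Laurent monomial with $\nu_v(N)=0$, then $\nu_v(N_B)=d_v\,\nu_u(N)$.
\item If $M$ is a monomial and $x\in B\cap T$, then $d_v\,\nu_x(M)\ge\ell_{xv}\,\nu_v(M)$, with equality if and only if $M_B=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cycle $E_v^*=\sum_{x\in T}\ell_{xv}E_x$ is orthogonal to all exceptional curves other than $E_v$.

(1) Put $G=\sum_{x\in B}\nu_x(N)E_x$. Since $\nu_v(N)=0$, this divisor too is orthogonal to all exceptional curves other than $E_v$, and $G\cdot E_v=\nu_u(N)$. Expanding $E_v^*$ gives $G\cdot E_v^*=d_v\nu_u(N)$. Expanding $G$ instead, and using $D_i\cdot E_v^*=\ell_{vw_i}$, gives $G\cdot E_v^*=\nu_v(N_B)$.

(2) Put $c_x=d_v\nu_x(M)-\ell_{xv}\nu_v(M)$ for $x\in T$. Then $c_v=0$, so
$$\sum_{x\in B\cap T}(-E_y\cdot E_x)\,c_x=d_v\alpha(y)\qquad(y\in B\cap T),$$
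where $\alpha(y)$ is the exponent of $z_i$ in $M$ if $y=w_i$, and is $0$ if $y$ is not a leaf. The matrix of this system has an inverse with positive entries, and the claim follows.
\end{proof}

\section{Leading exponents}\label{sec:key}

Put $R=\cO[1/(z_1\cdots z_t)]$. Its elements are meromorphic near the exceptional set, with poles only along the curves $E_x$, $x\in\bT$.

Given $v\sim u$, choose coordinates at $E_v\cap E_u$ with $E_v=\{\xi=0\}$ and $E_u=\{\eta=0\}$. A nonzero $f\in R$ has an expansion $\sum c_{mn}\xi^m\eta^n$, in which the least $m$ that occurs is $\nu_v(f)$ and the least $n$ is $\nu_u(f)$. Order $\Z^2$ lexicographically, and let the \emph{leading exponent}
$$\lambda_{vu}(f)=\bigl(\nu_v(f),\,\omega_{vu}(f)\bigr)$$
be the least pair $(m,n)$ that occurs. Thus $\omega_{vu}(f)$ is the order at $E_v\cap E_u$ of the restriction of $\xi^{-\nu_v(f)}f$ to $E_v$. We need three simple properties.

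\begin{enumerate}
\item[(a)] We have $\omega_{vu}(f)\ge\nu_u(f)$. Equality means that the term $\xi^{\nu_v(f)}\eta^{\nu_u(f)}$ occurs in $f$, so it is equivalent to $\omega_{uv}(f)=\nu_v(f)$. It holds for Laurent monomials.
\item[(b)] If $\lambda_{vu}(f)=\lambda_{vu}(g)$, then for some $c\in\C$ the function $f-cg$ is zero or has larger $\lambda_{vu}$.
\item[(c)] If $u\in T$, then $\sum_{x\sim u}\omega_{ux}(f)\le b_u\nu_u(f)$.
\end{enumerate}
For (c), restrict $\dv f-\nu_u(f)E_u$ to $E_u$. The result has degree $b_u\nu_u(f)$, has multiplicity $\omega_{ux}(f)$ at $E_u\cap E_x$, and is effective elsewhere.

\begin{proposition}\label{prop:key}
Let $v\sim u$ be vertices of\/ $\bT$, and $B$ the branch at $v$ containing $u$. For each nonzero $f\in R$ there is a Laurent monomial $N$ with
$$\lambda_{vu}(N)=\lambda_{vu}(f)\qquad\text{and}\qquad\nu_x(N)\ge\nu_x(f)\quad\text{for all }x\in B.$$
\end{proposition}

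\begin{proof}
Write $\lambda_{vu}(f)=(m,n)$. We use induction on the size of $B$. If $u$ is an arrowhead, then $B=\{u\}$, and Lemma \ref{le:extend} gives $N$ with $\nu_v(N)=m$ and $\nu_u(N)=n\ge\nu_u(f)$.

Otherwise let $u_1,\dots,u_k$ ($k\ge1$) be the neighbors of $u$ other than $v$, and $B_1,\dots,B_k$ the branches at $u$ containing them. We must find a Laurent monomial in the set
$$\mathcal G=\{\,g\in R-\{0\}:\ \lambda_{vu}(g)=(m,n),\ \ \nu_x(g)\ge\nu_x(f)\text{ for all }x\in B\,\}.$$
This set contains $f$. By (a) and (c), its elements satisfy
$$\nu_u(g)\le n,\qquad \omega_{uu_1}(g)\le b_un-m-\sum_{i\ge2}\nu_{u_i}(f).$$
So we can choose $g\in\mathcal G$ with $\lambda_{uu_1}(g)$ \emph{as large as possible}.

Apply the inductive hypothesis to $g$ on each $B_i$. We get Laurent monomials $N_i$ with
$$\nu_u(N_i)=\nu_u(g),\qquad\nu_{u_i}(N_i)=\omega_{uu_i}(g),\qquad\nu_x(N_i)\ge\nu_x(g)\quad(x\in B_i).$$
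Their orders agree at $u$. Hence Lemma \ref{le:extend}, with $S=B$, gives one Laurent monomial $N$ which has the same orders as $N_i$ on $B_i\cup\{u\}$ for every $i$. In particular $\lambda_{uu_1}(N)=\lambda_{uu_1}(g)$, and $\nu_x(N)\ge\nu_x(g)\ge\nu_x(f)$ on $B$. By \eqref{eq:bal} at $u$, then (c), then (a),
\begin{equation}\label{eq:chain}
\nu_v(N)=b_u\nu_u(g)-\sum_i\omega_{uu_i}(g)\ \ge\ \omega_{uv}(g)\ \ge\ \nu_v(g)=m.
\end{equation}

If $\nu_v(N)>m$, then $g-cN\in\mathcal G$ for every $c\in\C$. By (b), a suitable $c$ increases $\lambda_{uu_1}$, contrary to the choice of $g$. Thus equality holds throughout \eqref{eq:chain}. From $\omega_{uv}(g)=\nu_v(g)$ and (a) we get $\nu_u(g)=\omega_{vu}(g)=n$. So $\lambda_{vu}(N)=(m,n)$, and $N\in\mathcal G$.
\end{proof}

\section{The semigroup condition and the generators}\label{sec:sg}

We apply Proposition \ref{prop:key} twice, first at a node and then at an arrowhead.

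\begin{proof}[Proof of Theorem \ref{th:main}(1)]
Let $B$ be a branch at a node $v$. Let $u$ be the neighbor of $v$ in $B$, and let $u',u''$ be two other neighbors. By Lemma \ref{le:extend} there is a Laurent monomial $\tau$ of order $1$ at $u'$, of order $-1$ at $u''$, and of order $0$ at $v$, at the remaining neighbors of $v$, and on all of $B$.

The restriction of $\tau$ to $E_v$ has just one pole, which is simple, so it is an isomorphism $E_v\to\PP^1$. Hence, with $p=E_v\cap E_u$, the function $f=\tau-\tau(p)$ has $\lambda_{vu}(f)=(0,1)$. Also $\nu_x(f)\ge0$ on $B$. Proposition \ref{prop:key} gives a Laurent monomial $N$ with $\nu_v(N)=0$, $\nu_u(N)=1$, and non-negative orders at the arrowheads of $B$. So $N_B$ is a monomial, and by Lemma \ref{le:weights}(1) its $v$--weight is $d_v$.
\end{proof}

\begin{example*}
The following graph is shown in \cite[Section 1]{NW} to violate the semigroup condition. It has adjacent nodes $v,u$ with $b_v=7$ and $b_u=1$, each also meeting a $(-2)$--curve and a $(-3)$--curve. If the $z_i$ existed, the above $N$ would have orders $n',n''$ on the two leaves at $u$, with $n'+n''=1$ by \eqref{eq:bal}. Its orders at their arrowheads would be $2n'-1$ and $3n''-1$, which cannot both be non-negative.
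\end{example*}

\begin{proposition}\label{prop:gen}
For $v\in T$ and $k\ge1$, the ideal $\{f\in\cO:\nu_v(f)\ge k\}$ is generated by the monomials it contains.
\end{proposition}

\begin{proof}
Let $J$ be the ideal generated by these monomials. It contains $z_1^k$ and $z_2^k$. Suppose that $\nu_v(f)\ge k$ but $f\notin J$, and write $\lambda=\lambda_{\bar w_1w_1}$. We first check that $\lambda$ attains a maximum on the coset $f+J$.

By normality, a function in $\cO$ of order $m$ along $D_1$ has the form $z_1^mh$ with $h\in\cO$. On $f+J$ we therefore have $m<k$. Consider the elements $z_1^mh$ of the coset for which $m$ is largest. For these $h\notin(z_1,z_2^k)$, since otherwise $m$ could be increased. Now $\cO/(z_1)$ is the local ring of a reduced irreducible curve with normalization $D_1$. So this ring contains all germs on $D_1$ of sufficiently high order, and hence so does its nonzero ideal $(z_2^k)$. Thus the order of $h|_{D_1}$ is bounded, and $\lambda$ attains its maximum at some $g\in f+J$.

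The only branch at $\bar w_1$ is $\bT-\{\bar w_1\}$. So Proposition \ref{prop:key} gives $N$ with $\lambda(N)=\lambda(g)$ and $\nu_x(N)\ge\nu_x(g)\ge0$ for every $x\in\bT$. Then $N$ is a monomial with $\nu_v(N)\ge k$, so $N\in J$. By (b), some $g-cN\in f+J$ has larger $\lambda$, a contradiction.
\end{proof}

For $k=1$ the ideal in question is the maximal ideal, so Theorem \ref{th:main}(2) follows.

\section{The splice equations}\label{sec:eq}

It remains to prove Theorem \ref{th:main}(3). Put $P=\C\{Z_1,\dots,Z_t\}$. The map $P\to\cO$ is onto because the $z_i$ generate the maximal ideal. Call its kernel $K$, and choose admissible monomials $M_{vB}$.

\subsection{Finding the equations}\label{subsec:find}
Fix a node $v$. Let $B_0$ be the branch at $v$ containing $w_1$, and call the other branches \emph{outer}. Let $p_B$ be the point where $E_v$ meets the curves of the branch $B$. By Lemma \ref{le:weights}(1), the function
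$$\varphi_B=(M_{vB}/M_{vB_0})|_{E_v}$$
has divisor $p_B-p_{B_0}$. Identify $E_v$ with $\PP^1$ so that $p_{B_0}=\infty$. Then $\varphi_{B_0}=1$, and the other $\varphi_B$ are polynomials of degree one with distinct roots. So the $\varphi_B$ span a space of dimension two, and any two of them are independent.

Choose a basis $\sum_Ba_{vjB}\varphi_B=0$, $j=1,\dots,\delta_v-2$, of the linear relations among them. A vanishing maximal minor of $(a_{vjB})$ would give a nontrivial relation between just two of the $\varphi_B$, so these minors are all nonzero. The function $\sum_Ba_{vjB}M_{vB}$ has order greater than $d_v$ along $E_v$. By Proposition \ref{prop:gen} it is a finite $\cO$--linear combination of monomials of $v$--weight greater than $d_v$. Lifting the coefficients to $P$ gives an element of $K$ of the form \eqref{eq:splice}.

Doing this at every node, we obtain a system of splice type. Let $I\subset K$ be the ideal it generates.

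\subsection{The equations generate the kernel}
Define the \emph{degree} of a monomial by $\deg M=\nu_{w_1}(M)$. If $M$ does not involve $Z_1$, this is the order of $M|_{D_1}$. Let $P_k\subset P$ be the ideal generated by the monomials of degree at least $k$. Write $M\approx M'$ if $M$ and $M'$ have the same degree $k$ and $M-cM'\in I+P_{k+1}$ for some $c\in\C^*$. This is an equivalence relation compatible with products.

At a node $v$, Lemma \ref{le:weights}(2) says that
\begin{equation}\label{eq:deg}
\deg M\ge\frac{\ell_{w_1v}}{d_v}\,\nu_v(M),\quad\text{with equality if and only if }M_{B_0}=1.
\end{equation}
So the $M_{vB}$ with $B$ outer have degree $\ell_{w_1v}$, while $M_{vB_0}$ and all monomials of the $H_{vj}$ have larger degree. For distinct outer branches $B,B'$ there is a relation among $\varphi_B,\varphi_{B'},\varphi_{B_0}$ with all three coefficients nonzero. The corresponding linear combination of the series \eqref{eq:splice} shows that
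\begin{equation}\label{eq:move}
M_{vB}\approx M_{vB'}\qquad(B,B'\text{ outer}).
\end{equation}

\begin{lemma}\label{le:glue}
If $M,M'$ are monomials in $Z_2,\dots,Z_t$ of equal degree, then $M\approx M'$.
\end{lemma}

\begin{proof}
We prove this for monomials in the variables of any branch $A$ not containing $\bar w_1$, by induction on the size of $A$. The lemma is the case $A=\bT-\{\bar w_1\}$. If $A$ contains no node, it has only one variable and $M=M'$.

Otherwise let $v$ be the node of $A$ nearest to $\bar w_1$. The outer branches $B$ at $v$ are smaller than $A$ and partition its variables. By \eqref{eq:deg}, degree and $v$--weight are proportional on these variables, so $\nu_v(M/M')=0$. Lemma \ref{le:weights}(1) now gives integers $s_B$ with
$$\nu_v(M_B)-\nu_v(M'_B)=s_Bd_v,\qquad\sum_Bs_B=0.$$
Put $L_B=M'_B$ if $s_B\ge0$, and $L_B=M_B$ otherwise. By induction,
$$M_B\approx L_BM_{vB}^{\max(s_B,0)},\qquad M'_B\approx L_BM_{vB}^{\max(-s_B,0)}.$$
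Multiply over $B$. The two products on the right contain the same factor $\prod L_B$ and the same number of factors $M_{vB}$, so they are equivalent by \eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(3)]
We must show that $K=I$. Let $F\in K$. We claim that $F\in I+(Z_1)+P_k$ for all $k$, which is clear for $k=0$. If it holds for $k$, then Lemma \ref{le:glue} gives
$$F-cM\in I+(Z_1)+P_{k+1},$$
where $c\in\C$ and $M$ is a monomial of degree $k$ in $Z_2,\dots,Z_t$ (omit the term $cM$ if there is no such monomial). Restrict to $D_1$. There $F$, $I$ and $Z_1$ vanish, elements of $P_{k+1}$ have order greater than $k$, and $M$ has order exactly $k$. So $c=0$, and the claim holds for $k+1$.

Each power of the maximal ideal of $P$ contains some $P_k$. By Krull's intersection theorem, $F=F_0+Z_1F_1$ with $F_0\in I$. Since $\cO$ is a domain and $z_1\ne0$, we have $F_1\in K$. Hence $K=I+Z_1K$, and Nakayama's lemma gives $K=I$.

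The surface $X$ is thus defined in $(\C^t,0)$ by the $t-2$ series \eqref{eq:splice}, and is a complete intersection of splice type.
\end{proof}

\end{document}
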